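\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\otb}{\overline{\mathrm{tb}}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\numberwithin{equation}{section}

\begin{document}

\title{Legendrian twist families and $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every twist family of links in $S^3$ we determine, up to a bounded error, the classical invariants of the Legendrian representatives, and hence the maximal Thurston-Bennequin invariant and the arc index. The answer depends on whether the link meets a sphere exactly once in $S^1\times S^2$.
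\end{abstract}

\maketitle

\section{Introduction}

Legendrian knots in the standard contact $S^3$ have been classified in a short list of knot types. It includes the unknot \cite{EF}, torus knots and the figure eight knot \cite{EH}, twist knots \cite{ENV}, and cables of positive torus knots \cite{ELT}. In $S^1\times S^2$ with its tight contact structure $\xi_{\st}$, Chen, Ding and Li \cite{CDL} classified Legendrian torus knots. Those of winding number at least $2$ have twisting number at most $0$. By contrast, a Legendrian $S^1\times\{\mathrm{pt}\}$ is isotopic to its own double stabilization; see also \cite{DG}. Torus knots and twist knots in $S^3$ come in families, obtained from one knot by repeated twisting along an unknot. In this paper we treat all such families, starting from an arbitrary link. We find which classical invariants occur, up to a bounded error, and show that the contrast just described governs the answer.

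Let $K$ be an oriented link in $S^3$ and $c$ an unknot disjoint from it. Let $K_n$ be the link obtained by $-1/n$ surgery on $c$, that is, by adding $n$ right-handed full twists. The exterior $V$ of $c$ is a solid torus. The \emph{winding number} is $\omega=|\mathrm{lk}(K,c)|$. The \emph{wrapping number} $\eta$ is the least number of points in which $K$ meets a meridian disk of $V$. Zero surgery on $c$ turns $K$ into a link in $S^1\times S^2$; call the core of the surgery torus $c^*$. Among the spheres in $S^1\times S^2$ that meet $K$ transversely in exactly one point, let $\eta^*$ be the least number of intersections with $c^*$. Put
\[
\varepsilon=1/\eta^*,\qquad\text{and }\varepsilon=0\text{ if there is no such sphere.}
\]
For a knot, $\varepsilon>0$ means that $K$ is isotopic to $S^1\times\{\mathrm{pt}\}$. The pattern $K\subset V$ is then \emph{dualizable} \cite{MP}, and $\eta^*$ is the wrapping number of the dual pattern.

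For a Legendrian representative $L$ of $K_n$, let $\tb(L)$ and $\rot(L)$ be the Thurston-Bennequin invariant and rotation number of the whole oriented link, and put $\tw(L)=\tb(L)-\omega^2n$. Let $\M_n\subset\Z^2$ be the set of all pairs $(\tw(L),\rot(L))$. Define plane regions
\begin{align*}
\Omega_n&=\{(t,r): t+|r|\le-\eta n\}&&\text{for }n\ge0,\\
\Omega_{-m}&=\{(t,r): t+|r|\le\omega m,\ \ t+\varepsilon|r|\le\varepsilon m\}&&\text{for }m>0.
\end{align*}

\begin{theorem}\label{shape}
There is a constant $C$, depending only on $K\cup c$, such that for every $n\in\Z$ the Hausdorff distance between $\M_n$ and $\Omega_n$ is at most $C$.
\end{theorem}

So on a large scale, positive twisting gives a single peak. Negative twisting gives a plateau of width $2\omega m$ if $\varepsilon=0$, and a ridge of slope $\varepsilon$ otherwise. Write $\otb$ for the maximal Thurston-Bennequin invariant and $\alpha$ for the arc index. We have

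\begin{corollary}\label{growth}
As $n\to+\infty$,
\[
\otb(K_n)=(\omega^2-\eta)n+O(1),\qquad \otb(K_{-n})=-(\omega^2-\varepsilon)n+O(1),\qquad
\alpha(K_{\pm n})=(\eta-\varepsilon)n+O(1).
\]
\end{corollary}

The rate $\eta-\varepsilon$ need not be an integer; see Example~\ref{example}. For positive twisting the error can be removed.

\begin{theorem}\label{exact}
For all sufficiently large $n>0$,
\begin{enumerate}
\item every Legendrian representative of $K_n$ is a Legendrian satellite of the unknot with $\tb=-1$, with pattern of type $K\subset V$;
\item $\M_{n+1}$ is the translate of $\M_n$ by $(-\eta,0)$. In particular, $\otb(K_{n+1})=\otb(K_n)+\omega^2-\eta$.
\end{enumerate}
\end{theorem}

For negative twisting we prove only the bounded error, and we do not know whether the error is eventually periodic. We do not classify the representatives up to Legendrian isotopy.

Such formulas were known in special families, for instance torus knots \cite{EH}, twist knots \cite{ENV} and alternating links \cite{Ng}. Etnyre and V\'ertesi \cite{EV} study Legendrian satellites and the twisting of their patterns. Their reduction to patterns assumes a uniformly thick companion, which excludes the unknot. Upper bounds coming from the slice genus or the invariant $\tau$ depend, up to a bounded error, only on $\omega$ and $n$, so they see neither $\eta$ nor $\varepsilon$. Baker and Motegi \cite{BM} conjectured that the crossing number of $K_n$ grows at a rate determined by $\eta$. Corollary~\ref{growth} answers the corresponding question for the arc index.

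Our upper bounds come from convex surface theory. A tight contact structure on the exterior of $K\cup c$ that admits no simplifying bypass consists mostly of spirals, and these spirals fit together into surfaces. This idea is due to Colin, Giroux and Honda \cite{CGH}, whose surfaces are tori and Klein bottles. Here the dividing curves on the boundary vary, and the surfaces have boundary. We prove a formula for their Euler characteristic which forces the relevant ones to close up to spheres in $S^1\times S^2$.

Section~2 contains the topological preparations. Section~3 treats Legendrian links in a solid torus, and Section~4 constructs the surfaces. Section~5 proves the results above and draws some consequences.

\section{Topological twist families}

A quantity is called \emph{bounded}, and written $O(1)$, if it has a bound that depends only on $K\cup c$ and on the choices made in this section.

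\subsection{Slopes}
Orient $c$ so that $\mathrm{lk}(K,c)=\omega$, and let $\mu,\lambda$ be its meridian and Seifert longitude. Thus $\lambda$ is the meridian of $V$. We say that the class $k\mu+l\lambda$ on $\partial V$ has \emph{slope} $l/k$. The link $K_n$ is obtained by filling $V$ along $\mu-n\lambda$; call the core of this filling $c_n$. The following are immediate.
\begin{itemize}
\item The framing $-k$ of the unknot $c_n$ has slope $-n-1/k$.
\item In the same copy of $S^3$, an integer slope $u$ is the framing $n+u$ of the core of $V$.
\item In $S^1\times S^2$, an integer slope $u$ is the framing of $c^*$ that differs from $\mu$ by $-u$ twists.
\end{itemize}

Let $K^1,\dots,K^d$ be the components of $K$. Below we fix a longitude $\ell_i$ of each $K^i$. If a Legendrian representative $L$ of $K_n$ has contact framing that differs from $\ell_i$ by $\tau_i$ twists, then
\begin{equation}\label{tau}
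\tw(L)=\tau_1+\dots+\tau_d+\text{const}.
\end{equation}
Indeed, a full twist adds $\omega^2$ to the linking number of $K$ with any fixed push-off.

\begin{lemma}\label{bulb}
Suppose a sphere in $S^1\times S^2$ meets $K$ transversely in exactly one point, lying on $K^1$. Then $\omega=1$, and the exterior of $K^1$ is a solid torus having the punctured sphere as a meridian disk. Moreover $\varepsilon=1$ if and only if $\eta=1$.
\end{lemma}

\begin{proof}
The sphere is non-separating, so it generates $H_2(S^1\times S^2)$, and $\omega=1$. Cutting along it gives $S^2\times[0,1]$, in which $K^1$ becomes an arc joining the two boundary spheres. By the light bulb trick this arc is isotopic to a vertical one, which gives the second claim. Both conditions in the last claim say that some sphere meets each of $K$ and $c^*$ once.
\end{proof}

\subsection{A handlebody}
Let $X=V\setminus\Int N(K)$. Split each torus $\partial N(K^i)$ along two meridians into annuli $P^i$ and $A^i$. Choose disjoint arcs in $X$, called \emph{tunnels}, whose exterior $H$ is a handlebody. After sliding the tunnels, we may assume that one endpoint lies on $\partial V$ and that all others lie in the $P^i$. The disks removed from $\partial X$ around the endpoints are the \emph{feet}. The surface $\partial H$ is the union of:
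\begin{itemize}
\item the punctured torus $T\subset\partial V$;
\item the annuli $A^i$ and the annuli around the tunnels, all of which we call \emph{tubes};
\item the planar surface $P$ consisting of the $P^i$ with the feet removed.
\end{itemize}

Let $\D$ be a system of disks cutting $H$ into a ball $B$. We may assume that $\partial\D$ meets each tube in a non-empty family of parallel spanning arcs, and meets $T$ in two non-empty families of parallel arcs, of slopes $\mu$ and $\lambda$. To see this, note that each of these surfaces is obtained from a collar of its boundary by attaching bands and a disk. Push $\partial\D$ off the disk, straighten it in the bands, and absorb the collar into $P$. (For this purpose $T$ and its adjacent tube are treated as one punctured torus.) Finger moves make the families non-empty. We call these arcs \emph{segments}. They cut $T$ and the tubes into polygons.

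Fix two spanning arcs in each $P^i$, one of which passes through all the feet in $P^i$. By finger moves, make every component of $\partial\D$ cross one of these arcs inside $P$. Let $\ell_i$ be the union of a segment in $A^i$ and a spanning arc of $P^i$ that misses the two fixed arcs.

\subsection{Normal surfaces}
The sphere $S=\partial B$ contains two copies of each disk of $\D$, called \emph{faces}, and two copies of each segment, called \emph{runs}. Let $G\subset S$ be the graph formed by the boundaries of the faces, of $T$ and of the tubes. A \emph{normal curve} is a simple closed curve in $S$ that meets $G$, does so only at transverse points of runs, and meets each run at most once. Its arcs lie alternately in faces and in polygons, so there are finitely many types of normal curves up to isotopy preserving $G$. A \emph{normal surface} is a properly embedded surface in $H$ that meets $B$ in disks bounded by normal curves.

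Take a set of types that can be realized disjointly, and assign non-negative integer weights to them. The weights define a normal surface if they satisfy the \emph{matching equations}: for each pair of segments on a disk of $\D$, the two copies of the disk contain the same number of arcs joining that pair. Every solution is a sum of fundamental solutions. There are finitely many of these, and they define connected surfaces. Let $\F_0$ be the finite set of all such surfaces, over all choices of the set of types.

\begin{lemma}\label{approx}
Suppose a weight vector $w$ on a disjointly realizable set of types satisfies the matching equations up to a bounded error. Then $w=w'+\sum_{F\in\F_0}a_Fw_F$, where $w_F$ is the weight vector of $F$, the $a_F$ are non-negative integers, and $w'$ is non-negative and bounded.
\end{lemma}

\begin{proof}
Write the equations as $Aw=0$. For each of the finitely many possible error vectors $e$, the set of non-negative integer solutions of $Ax=e$ has finitely many minimal elements, by Dickson's lemma. Let $w'\le w$ be one of them, for $e=Aw$. Then $w-w'$ is a non-negative solution of the matching equations.
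\end{proof}

\section{Legendrian links in a solid torus}

We use the following facts about convex surfaces in a tight contact $3$-manifold; see \cite{Gi,Ho1,EH}.

\begin{enumerate}
\item[(C1)] Disjoint closed curves on a convex surface, each of which crosses the dividing set, can be made Legendrian. A surface bounded by them can be made convex, and along its boundary the points of the two dividing sets alternate. Suppose a boundary curve carries at least four endpoints, and a dividing arc cuts off a half-disk along it that contains no other dividing curves. Then there is a bypass along the corresponding arc of the boundary curve.
\item[(C2)] Attach a bypass, along a straight arc of slope $s$, to a torus with two dividing curves of slope $u$. The new torus has two dividing curves. Their slope is the last Farey neighbor of $u$ met on the way from $u$ to $s$, in a direction determined by the side of attachment. On the outside of a standard neighborhood of a Legendrian knot, this is the direction of increasing framing.
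\item[(C3)] A solid torus with two longitudinal dividing curves has a unique tight contact structure, that of a standard neighborhood of a Legendrian core. A longitudinal ruling curve or Legendrian divide on its boundary has the rotation number of the core. A convex torus bounding a solid torus never has meridional dividing curves.
\item[(C4)] The dividing set on the boundary of a ball is connected. If attaching a bypass from the inside along a given arc would leave it connected, then such a bypass exists in the ball \cite{Ho2}.
\item[(C5)] If $Q\subset S^3$ is convex with Legendrian boundary, and $Q_\pm$ are its positive and negative regions, then $\rot(\partial Q)=\chi(Q_+)-\chi(Q_-)$ \cite{Ka}.
\end{enumerate}

\subsection{Legendrian patterns}
For $u\in\Z$, a \emph{pattern of slope $u$} is a Legendrian representative $\Lambda$ of $K$ in $V$, where $V$ has the tight contact structure with two dividing curves of slope $u$. Identifying $V$ with a standard neighborhood of a Legendrian unknot $U$ gives the \emph{satellite} $\Lambda(U)$. It represents $K_n$ with $n=\tb(U)-u$. By \eqref{tau}, the number $\tw(\Lambda)=\tw(\Lambda(U))$ does not depend on $U$. We also have
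\begin{equation}\label{satrot}
\rot(\Lambda(U))=\omega\,\rot(U)+\rot(\Lambda),
\end{equation}
where $\rot(\Lambda)$ is computed from the front of $\Lambda$ in $J^1(S^1)$; see \cite{NT,EV}.

\begin{lemma}\label{disk}
Let $L$ be a Legendrian link in a tight solid torus with convex boundary. Let $D$ be a meridian disk transverse to $L$ whose boundary meets the dividing set in $2k$ points. After an isotopy that keeps it transverse to $L$, the disk has an $\R$-invariant neighborhood $D\times\R$ in which $L$ is vertical. The dividing set of $D$ consists of $k$ arcs and contains $D\cap L$. The contactomorphism type of $(D\times\R,L)$ depends only on the diffeomorphism type of $D$ with its signed dividing set and these marked points.
\end{lemma}

\begin{proof}
Choose a standard neighborhood of $L$ that is invariant under a contact flow along $L$ and has meridional ruling. Arrange that $D$ meets it in convex meridian disks transverse to the flow, and make the rest of $D$ convex. Then $D$ has a transverse contact vector field tangent to $L$. Since $L$ is Legendrian, $D\cap L$ lies on the dividing set. Tightness excludes closed dividing curves. The last claim is Giroux's uniqueness of invariant contact structures with a given dividing set \cite{Gi}.
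\end{proof}

\begin{lemma}\label{insert}
Let $\Lambda$ be a pattern of slope $u$ and $D$ a meridian disk transverse to it. There is a pattern of slope $u-1$, with the same rotation number, in which each $\tau_i$ is lowered by $|K^i\cap D|$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{disk} with $k=1$. The model is a piece of $(\R^3,\ker(\mathrm{d}z-y\,\mathrm{d}x))$ in which the front of $\Lambda$ consists of horizontal strands. Replace them by the front of a right-handed full twist, which has no cusps. The rotation number is unchanged. The new link is the image of $\Lambda$ under a right-handed Dehn twist along $D$. This Dehn twist adds one twist to the blackboard framing of each strand, while the contact framing is still the blackboard framing. Pulling everything back by the Dehn twist gives the required pattern.
\end{proof}

\begin{proposition}\label{construct}
\begin{enumerate}
\item For every $i\ge0$ there is a pattern of slope $-i$ with $\tw=-\eta i+O(1)$ and bounded rotation number.
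\item If $\varepsilon>0$, there is an integer $u_0$ such that for every $i\ge0$ there is a pattern of slope $u_0+\eta^*i$ with $\tw=i+O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Lemma~\ref{insert} $i$ times to a fixed pattern of slope $0$, using a disk that meets it in $\eta$ points.

For (2), take a sphere that meets $K$ once, say on $K^1$, and meets $c^*$ in $\eta^*$ points. By Lemma~\ref{bulb}, the exterior $V^*$ of $K^1$ is a solid torus. It has a meridian disk that meets $c^*$ in $\eta^*$ points and misses $K^2,\dots,K^d$. Apply Lemma~\ref{insert} $i$ times to a fixed Legendrian representative of $c^*\cup K^2\cup\dots\cup K^d$ in $V^*$. Each application lowers the contact framing of $c^*$ by $\eta^*$ and keeps those of $K^2,\dots,K^d$. It also lowers the slope on $\partial V^*$ by one, which by Section~2.1 raises by one the framing of $K^1$ given by the dividing curves.

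Now glue in a standard neighborhood of $K^1$ with this framing. The result is a union of two standard neighborhoods, glued so that meridians and dividing sets match. By (C3) it is $(S^1\times S^2,\xi_{\st})$, as in \cite[proof of Theorem 1.1]{CDL}. Removing a standard neighborhood of $c^*$ leaves the required pattern.
\end{proof}

\subsection{Reduced pairs}
From now on $|n|\ge3$. A slope $u$ is \emph{admissible} if either $u=-n-1/k$ for an integer $k\ge1$, or $n<0$ and $u$ is an integer with $1\le u\le-n-1$. In the second case we put $k=1$. Note that $u$ and $n$ have opposite signs.

A \emph{pair} $(L,W)$ consists of a Legendrian representative $L$ of $K_n$ and a solid torus $W\subset S^3$ containing it, with an identification of $(W,L)$ with $(V,K)$ under which $S^3$ is the filling along $\mu-n\lambda$. We require $\partial W$ to be convex, with two dividing curves of admissible slope $u$. Every $L$ belongs to a pair: make $c_n$ Legendrian, with $\tb=-k$, and let $W$ be the complement of a standard neighborhood. If $k=1$, then $W$ is a standard neighborhood of a Legendrian unknot $U$ with
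\begin{equation}\label{tbU}
\tb(U)=n+u.
\end{equation}

The pair is \emph{reduced} if $L$ does not destabilize in $W$, and $W$ cannot be shrunk, by an isotopy in the complement of $L$, to a solid torus of smaller admissible slope. The invariant $\tb$ is bounded above, and only finitely many admissible slopes lie below a given one. So for every pair $(L,W)$ there is a reduced pair $(L',W')$ such that $L$ is an iterated stabilization of $L'$ and $u'\le u$. In particular, $k=1$ implies $k'=1$.

\begin{lemma}\label{nobypass}
Let $(L,W)$ be reduced, and let $N(L)$ be a standard neighborhood of $L$. Then $W\setminus\Int N(L)$ contains no bypass along
\begin{enumerate}
\item a straight arc on $\partial N(L)$ parallel to a longitude;
\item a straight arc on $\partial W$ parallel to $\mu$ or $\lambda$, provided $u\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use (C2). In (1), let $\tau$ be the contact framing relative to the longitude. The longitude meets the dividing set in $2|\tau|$ points, so $|\tau|\ge2$. If $\tau<0$, the bypass raises the framing by one and destabilizes $L$. If $\tau>0$, it produces meridional dividing curves, contrary to (C3).

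In (2), the slope moves in the decreasing direction. If $k\ge2$, the new slope is $-n-1/(k-1)$, which is admissible. If $k=1$, then $\lambda$ meets the dividing set only twice, so the arc is parallel to $\mu$. For $u\ge2$ the new slope is $u-1$, which is admissible. For $u<0$ the new dividing curves are parallel to $\lambda$, contrary to (C3).
\end{proof}

\begin{lemma}\label{rotation}
If $(L,W)$ is reduced and $k=1$, then $\rot(L)=\omega\,\rot(U)+O(1)$.
\end{lemma}

\begin{proof}
Fix an oriented surface $Q\subset X$ bounded by one longitude of each $K^i$ and $\omega$ copies of $-\mu$. Realize its boundary by ruling curves or Legendrian divides, and make it convex. By (C3) and (C5),
\[
\rot(L)-\omega\,\rot(U)=\chi(Q_+)-\chi(Q_-).
\]
For a component $R$ of $Q_\pm$, let $\iota(R)$ be $\chi(R)$ minus half the number of dividing arcs in $\partial R$. Then $\sum_R\iota(R)=\chi(Q)$, and $\chi(Q_+)-\chi(Q_-)=\sum_R\pm\iota(R)$. By tightness, $\iota(R)>0$ only if $R$ is a half-disk, and then $\iota(R)=1/2$. By (C1) and Lemma~\ref{nobypass}, half-disks occur only along boundary curves that carry two endpoints. So their number is bounded, and hence so is $\sum_R|\iota(R)|$.
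\end{proof}

\begin{lemma}\label{cost}
If $(L,W)$ is a pair with $k$ bounded, there is a pair $(L',W')$ with $k'=1$ such that $\tw(L)-\tw(L')$ and $\rot(L)-\rot(L')$ are bounded.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{disk} to a meridian disk $D$ of $W$ that meets $L$ in $\eta$ points. Only finitely many models $(D\times\R,L)$ arise. In each model choose, once and for all, a subdisk $D'\subset\Int(D)$ whose boundary is Legendrian with $\tb=-1$. Choose also a Legendrian tangle that is smoothly isotopic, with compact support, to the vertical strands, and that meets $D\times\{0\}$ only in $\Int(D')$.

Let $L'$ be obtained from $L$ by inserting this tangle. The changes in $\tb$ and $\rot$ depend only on the model and the orientations of the strands. The annulus $D\setminus\Int(D')$ misses $L'$, so $\partial D'$ is isotopic in the complement of $L'$ to the core of $S^3\setminus\Int(W)$. Let $W'$ be the complement of a standard neighborhood of $\partial D'$.
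\end{proof}

\section{Surfaces in $S^1\times S^2$ from reduced pairs}

Given a pair $(L,W)$ and a closed surface $F\subset S^1\times S^2$ transverse to $K\cup c^*$, put $b(F)=|F\cap c^*|$. Let $e_+(F)$ be the number of intersections of $F$ with those $K^i$ that have $\tau_i>0$, and $e_-(F)$ the number of its intersections with the other $K^i$.

\begin{proposition}\label{sheets}
There are an integer $n_0$ and a finite set $\F$ of closed connected embedded surfaces in $S^1\times S^2$, transverse to $K\cup c^*$, with the following property. For every reduced pair $(L,W)$ with $|n|\ge n_0$, there are integers $a_F\ge0$, $F\in\F$, such that
\begin{align}
\sum_F a_F\,b(F)&=2k|u|+O(1),\label{countb}\\
\sum_F a_F\,\bigl(e_+(F)-e_-(F)\bigr)&=2\,\tw(L)+O(1),\label{counte}
\end{align}
and, whenever $a_F>0$,
\begin{equation}\label{index}
\chi(F)=2e_+(F)+\bigl(1-k\,\sgn(u)\bigr)\,b(F).
\end{equation}
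\end{proposition}

\begin{proof}
Choose $u_1\ge3$ so large that the following holds. If $F\in\F_0$ has a boundary curve in $T$ of class $p\lambda+q\mu$ with $q\ne0$, and $|u|\ge u_1$, then
\begin{equation}\label{threshold}
|p-qu|>|\chi(F)|+\#\partial F,
\end{equation}
where $\#\partial F$ is the number of boundary curves. Let $n_0=u_1+2$. The proof has five steps.

\textbf{Step 1}. We put the dividing sets in a standard position.

Identify $W\setminus\Int N(L)$ with $X$ so that the following holds. The dividing set meets each $P^i$ in the two fixed arcs and each $A^i$ in two parallel helices. On $\partial V$ it consists of two straight curves, equally spaced, one of which passes through the foot. Here we shrink the foot, and draw the segments as straight arcs very close to the two closed geodesics of slopes $\mu,\lambda$ through it.

Realize the tunnels by sufficiently stabilized Legendrian arcs and remove standard neighborhoods. Then $H$ has convex boundary. Its dividing set $\Gamma$ meets each tunnel tube in two parallel helices that twist negatively, as for a stabilized knot. Among all such choices of convex tunnel tubes, take one that minimizes $|\Gamma\cap\partial\D|$.

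A segment in $A^i$ contains $2|\tau_i|$ points of $\Gamma$, and a segment of slope $\mu$ in $T$ contains $2k|u|-1$. Call a tube \emph{active} if each of its segments contains at least six points, and call $T$ \emph{active} if $|u|\ge u_1$. Segments and runs in an active tube or an active $T$ are also called active. If $T$ is not active, then $k=1$ because $|n|\ge n_0$. So only a bounded number of points of $\Gamma\cap\partial\D$ lie outside the active segments.

There is no bypass in $H$ along a subarc of an active segment, or along a parallel copy of one. For $A^i$ and $T$ this is Lemma~\ref{nobypass}. On a tunnel tube, such a bypass would remove one negative twist from the helices, contrary to minimality.

Make $\partial\D$ Legendrian and $\D$ convex, by (C1). Its dividing set $\Gamma_\D$ consists of arcs. Give each active segment a \emph{height} coordinate in which the points of $\Gamma$ are consecutive integers and the endpoints of $\Gamma_\D$ are half-integers. The arcs of $\Gamma_\D$ joining two given active segments have consecutive endpoints on both. Otherwise an innermost arc between two of them would give a bypass along one of the segments.

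\textbf{Step 2}. We determine the order in which the dividing curve of $S$ meets an active run.

Cut along $\D$ and round the edges just inside the faces. By (C4), the dividing set $\Gamma_B$ of $S$ is connected. By the edge-rounding lemma \cite{Ho1}, dividing curves always turn to the same side at an edge. So we can orient $S$, and with it $\partial H$, to have the following property.
\begin{itemize}
\item[($*$)] If a run is drawn vertically, a strand of $\Gamma_B$ that crosses the edge from right to left rises by $1/2$.
\end{itemize}

Take three consecutive points of $\Gamma_B$ on an active run, and a thin rectangle around the subarc through them. Label the ends of the three strands $l_1,l_2,l_3$ on the left and $r_1,r_2,r_3$ on the right, from bottom to top. Since $\Gamma_B$ is connected, outside the rectangle these ends are joined in one of two ways:
\[
\mathrm{(Z)}\quad l_1l_2,\ r_2r_3,\ l_3r_1;\qquad\qquad \mathrm{(S)}\quad l_2l_3,\ r_1r_2,\ l_1r_3.
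\]
A bypass in $B$ along the subarc replaces the three strands by one of these two matchings, always the same one. That matching is (S). Indeed, by ($*$), a boundary-parallel arc in a face on the left joins $l_1$ to $l_2$; it gives a bypass, and this bypass must leave $\Gamma_B$ connected. Therefore, in case (Z), a bypass would leave $\Gamma_B$ connected, and it exists by (C4). By Step~1, every triple on an active run is of type (S).

Let $x_1,\dots,x_s$ be the points of $\Gamma_B$ on an active run $I$, from bottom to top. Orient $\Gamma_B$ so that it crosses $x_1$ from right to left. Type (S) says that $\Gamma_B$ has the cyclic order $(x_i,x_{i+2},x_{i+1})$ for odd $i$, and the opposite order for even $i$. By induction on $s$, the cyclic order of all the points is
\begin{equation}\label{order}
x_1,\ x_3,\ x_5,\ \dots,\ x_6,\ x_4,\ x_2.
\end{equation}
Hence, for $1\le i\le s-2$, an arc $\sigma_i$ of $\Gamma_B$ leaves $x_i$ to the left and reaches $x_{i+2}$ from the right, without meeting $I$ in between. Consecutive arcs $\sigma_i,\sigma_{i+1}$, together with two subarcs of $I$, bound a rectangle $R_i$ whose interior misses $\Gamma_B\cup I$.

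\textbf{Step 3}. We construct the weights $a_F$.

A \emph{spiral} is an annulus in $S$ that meets $G$ in spanning arcs lying on distinct active runs, and meets $\Gamma_B$ in two parallel helices that advance by two strands per turn, as the $\sigma_i$ do. Its core is a normal curve. We claim that a bounded number of disjoint spirals contain all but boundedly many points of $\Gamma_B\cap G$.

Let $\Sigma$ consist of the vertices of $G$ and the points of $\Gamma_B\cap G$ outside the active runs. It has bounded size. Fix an active run $I$, and call $R_i$ \emph{clean} if it misses $\Sigma$. A point lies in at most four of the $R_i$, so all but boundedly many are clean. A clean rectangle meets $G$ only in active runs, and no run ends in it.

Suppose $R_{i-3},\dots,R_{i+3}$ are clean. Let $I'\ne I$ be an active run, with points $y_1,y_2,\dots$. A point of $I'$ on $\sigma_{i-1},\dots,\sigma_{i+2}$ is neither the first nor the last of these, since otherwise $I'$ would end in a clean rectangle. By \eqref{order} for $I'$, two such points that are neighbors along $\Gamma_B$ have the form $y_j,y_{j+2}$. This has two consequences.

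First, no arc of $I'$ in $R_{i-1}$, $R_i$ or $R_{i+1}$ has both ends on the same side. An innermost such arc would make some $y_j,y_{j+1}$ neighbors. So $I'$ crosses these rectangles one after another. Second, $I'$ meets $\sigma_i$ at most once. Otherwise some $y_j$ and $y_{j+2}$ would both lie on $\sigma_i$, whereas two steps along $I'$ lead from $\sigma_i$ to $\sigma_{i\pm2}$.

So every maximal string of clean rectangles, after a bounded number are discarded at each end, contains a spiral. These spirals are disjoint and contain all but boundedly many points of $I$.

Now treat the active runs one at a time. Before passing to the next run, add to $\Sigma$ the points where the boundaries of the spirals already chosen meet $\Gamma_B\cup G$. A string of clean rectangles for the next run then lies either inside an old spiral or outside all of them, and we take new spirals only from strings of the second kind. The number of runs is bounded, so the claim follows.

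The \emph{width} of a spiral is the number of points of $\Gamma_B$ on one of its spanning arcs. Give each type of normal curve the total width of the spirals of that type. For either copy of a disk of $\D$, the total weight of the arcs joining two given segments differs by a bounded amount from the number of arcs of $\Gamma_\D$ joining them. So the matching equations hold up to a bounded error. Lemma~\ref{approx} gives integers $a_F\ge0$, $F\in\F_0$, such that for every segment $J$
\begin{equation}\label{count}
\sum_Fa_F\,|F\cap J|=|\Gamma\cap J|+O(1).
\end{equation}
If $a_F>0$, every normal disk of $F$ has the type of a spiral.

\textbf{Step 4}. We compute $\chi(F)$ when $a_F>0$.

Each boundary curve $\beta$ of $F$ lies in an active tube or in an active $T$, and it is made of arcs parallel to arcs of $\Gamma$. If the straight arcs of $\Gamma$ there are oriented in parallel, they cross each segment always in the same direction, and hence so does $\beta$. So in a tube $\beta$ is a core and meets each segment once. In $T$ it has a non-zero class $p\lambda+q\mu$, and it meets each segment of slope $\mu$ in $|p|$ points.

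Consider an arc of a normal disk of $F$, in a face or in a polygon, joining two segments. The dividing arcs parallel to it have consecutive endpoints, so they define an isometry between the height coordinates of the two segments. Co-orient $\beta$, draw the segments upwards in the direction of the co-orientation, and travel along $\beta$ to the left. The composition of these isometries is a translation by an integer $h(\beta)$, which does not depend on the co-orientation. It is the height gained by a strand of $\Gamma$ that follows $\beta$ once. Since $\Gamma$ is straight,
\begin{equation}\label{absh}
|h(\beta)|=2\ \text{ in a tube},\qquad |h(\beta)|=2k|p-qu|\ \text{ in }T,
\end{equation}
and parallel curves have the same $h$. We claim that
\begin{equation}\label{holonomy}
2\chi(F)=\sum_{\beta\subset\partial F}h(\beta).
\end{equation}

Replacing $F$ by the frontier of its neighborhood doubles both sides, so we may assume that $F$ is co-oriented. The normal disks give $F$ a cell structure, with vertices $F\cap\partial\D$. At each vertex, orient the height coordinate by the co-orientation and choose an origin. The isometry along an oriented edge $e$ becomes a translation by a number $\theta(e)$, and reversing $e$ changes the sign of $\theta(e)$. Orient the boundary of each normal disk so that it crosses the runs from right to left. Since $H$ is oriented, this orients $F$.

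Let $E$ be a normal disk with $2j$ edges, $j$ of them in faces. Follow a strand of $\Gamma_B$ once around a spiral of the type of $E$, moving to the left. By Step~2 it rises by $2$. It rises by $\theta(e)$ along each edge $e$, and by $1/2$ at each of the $2j$ corners, by ($*$). Hence $\theta(\partial E)=2-j$. Sum over all $E$. The edges in $\D$ cancel in pairs, so the left side becomes $\sum_\beta h(\beta)$. The right side becomes twice the number of normal disks minus twice the number of edges in $\D$, which is $2\chi(F)$. This proves \eqref{holonomy}.

\textbf{Step 5}. We close up the surfaces.

By \eqref{threshold}, \eqref{absh} and \eqref{holonomy}, every boundary curve of $F$ in $T$ has $q=0$. So it is parallel to $\lambda$, and $|h|=2k$.

The signs can be read off from bypasses. Suppose $|h(\beta)|=2$, and take three consecutive points on a segment that crosses $\beta$. Then $h(\beta)=2$ exactly when $l_1$ is joined to $r_3$ by an arc of $\Gamma$ that follows $\beta$. By Step~2, this is exactly when a bypass along the segment would produce a dividing curve parallel to $\beta$. From the proof of Lemma~\ref{nobypass} we get $h=2\,\sgn(\tau_i)$ in $A^i$, and likewise $h=-2$ in a tunnel tube. We also get $h(\lambda)=-2\,\sgn(u)$ when $k=1$. The sign of $h(\lambda)$ depends only on the cyclic order of the slopes of $\lambda$, $\Gamma$ and $\mu$. So $h(\lambda)=-2k\,\sgn(u)$ for every $k$.

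Cap off the boundary curves of $F$ with meridian disks of the tunnels, of $N(K)$ and of $N(c^*)$. This gives a closed connected surface $\widehat F$ embedded in $S^1\times S^2$. By \eqref{holonomy},
\[
\chi(\widehat F)=\sum_\beta\bigl(1+h(\beta)/2\bigr)=2e_+(\widehat F)+\bigl(1-k\,\sgn(u)\bigr)\,b(\widehat F).
\]
Let $\F$ consist of the surfaces $\widehat F$, for all $F\in\F_0$ that can be capped off in this way. Equation \eqref{count} for a segment of slope $\mu$ gives \eqref{countb}. For segments in the $A^i$, together with \eqref{tau}, it gives \eqref{counte}.
\end{proof}

\section{Legendrian twist families}

We begin with the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{shape}]
For each single $n$, the set $\M_n$ is at finite Hausdorff distance from $\Omega_n$, by the Bennequin inequality and stabilization. So we may assume that $|n|$ is large. Then \eqref{countb} shows that, for a reduced pair with $u=-n-1/k$, some $F$ has $a_F>0$ and $b(F)>0$.

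We first show that $\M_n$ lies within a bounded distance of $\Omega_n$. Since $\varepsilon\le1$, the inequalities defining $\Omega_n$ are preserved by stabilization. So it suffices to consider reduced pairs $(L,W)$. Below, $F$ denotes a surface with $a_F>0$.

Suppose $n>0$. Then \eqref{index} reads
\[
2\ge\chi(F)=2e_+(F)+(1+k)\,b(F).
\]
Some $F$ has $b(F)>0$, so $k=1$. Every $F$ with $b(F)>0$ is a sphere with $b(F)=1$ and $e_+(F)=0$. It restricts to a meridian disk of $V$, so $e_-(F)\ge\eta$. If $b(F)=0$ and $e_+(F)>0$, then $F$ is a sphere in $V$ that meets some component of $K$ exactly once, which is impossible. Thus $e_+(F)-e_-(F)\le-\eta\,b(F)$ in all cases. Now \eqref{countb} and \eqref{counte} give $\tw(L)\le-\eta n+O(1)$. By \eqref{tbU}, $\tb(U)=-1$, so $\rot(U)=0$. By Lemma~\ref{rotation}, $\rot(L)$ is bounded. Hence $\tw(L)+|\rot(L)|\le-\eta n+O(1)$.

Suppose $n=-m<0$. If $k\ge2$, some $F$ has $b(F)>0$, and \eqref{index} gives $k-1\le2e_+(F)-\chi(F)$. Since $\F$ is finite, $k$ is bounded. Apply Lemma~\ref{cost} and reduce again. This shows that it suffices to consider reduced pairs with $k=1$.

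For such a pair, \eqref{index} reads $\chi(F)=2e_+(F)$, so $e_+(F)\le1$. If $e_+(F)>e_-(F)$, then $F$ is a sphere that meets $K$ exactly once, so $\varepsilon>0$ and $b(F)\ge\eta^*$. Thus $e_+(F)-e_-(F)\le\varepsilon\,b(F)$ in all cases. Put $j=-\tb(U)=m-u$, so that $1\le j<m$ and $|\rot(U)|<j$. From \eqref{countb}, \eqref{counte} and Lemma~\ref{rotation} we get
\[
\tw(L)\le\varepsilon(m-j)+O(1),\qquad |\rot(L)|\le\omega j+O(1).
\]
By Lemma~\ref{bulb}, either $\varepsilon=0$ or $\omega=1$. In both cases the two inequalities defining $\Omega_{-m}$ follow, up to a bounded error.

Conversely, we show that every point of $\Omega_n$ is within a bounded distance of $\M_n$. The set $\M_n$ is closed under $(t,r)\mapsto(t-1,r\pm1)$. So for $n>0$ it suffices to approximate the vertex $(-\eta n,0)$. This is done by the pattern of slope $-n-1$ in Proposition~\ref{construct}(1), placed on the unknot with $\tb=-1$.

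For $n=-m$ it suffices to approximate the points of the upper boundary
\[
\Theta_m=\{(t,r): t=\varepsilon(m-|r|),\ |r|\le\omega m\}.
\]
If $\varepsilon=0$, place a fixed pattern of slope $0$ on the unknots with $\tb=-m$. Their rotation numbers are $-m+1,-m+3,\dots,m-1$, and \eqref{satrot} gives the claim.

If $\varepsilon>0$, let $\Lambda_i$ be the patterns of Proposition~\ref{construct}(2). Apply the upper bound just proved to the satellite of $\Lambda_i$ on the unknot with $\tb=-1$. It gives $i+\varepsilon|\rot(\Lambda_i)|\le i+O(1)$, so $\rot(\Lambda_i)$ is bounded. Whenever $j=m-u_0-\eta^*i\ge1$, place $\Lambda_i$ on the unknots with $\tb=-j$ and $\rot=\pm(j-1)$. The satellites represent $K_{-m}$, and their invariants are $(i,\pm(m-\eta^*i))+O(1)$. These approximate all of $\Theta_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{growth}]
The largest value of $t$ on $\Omega_n$ is $-\eta n$, and on $\Omega_{-n}$ it is $\varepsilon n$. This gives the first two formulas. Dynnikov and Prasolov \cite{DP} proved that $\alpha(J)=-\otb(J)-\otb(\overline J)$ for every oriented link $J$ with mirror image $\overline J$. The mirror image of $K_n$ is $(\overline K)_{-n}$, and $\overline K\cup\overline c$ has the same $\omega$, $\eta$ and $\varepsilon$ as $K\cup c$. The third formula follows.
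\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
We saw above that, for large $n>0$, every reduced pair has $k=1$. Its solid torus $W$ is then a standard neighborhood of the unknot with $\tb=-1$. Every representative of $K_n$ is an iterated stabilization of the link of a reduced pair, and the stabilizations can be performed inside $W$. This proves (1).

By (1) and Lemma~\ref{insert}, applied to a disk with $\eta$ intersections, the sets $\M_n+(\eta n,0)$ increase with $n$ for large $n$. By Theorem~\ref{shape} they all lie in one cone $t+|r|\le C'$, where we take $C'$ to be an integer. In the coordinates $(C'-t-r,\,C'-t+r)$, they are subsets of $\Z_{\ge0}^2$ closed under adding $(2,0)$ and $(0,2)$. By Dickson's lemma, an increasing sequence of such sets is eventually constant. This proves (2).
\end{proof}

\begin{example}\label{example}
Let $K$ be a $(p,q)$-torus knot in $V$ with $q\ge2$. Then $\omega=\eta=q$ and $\varepsilon=0$, and $K_n$ is the $(p+nq,q)$-torus knot. We recover the growth rates $q^2-q$ and $-q^2$ of $\otb$, and the single peak and the long row of peaks, found in \cite{EH}. The plateau corresponds to the infinitely many rotation numbers that occur at maximal twisting in $S^1\times S^2$ \cite{CDL}.

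For the Whitehead pattern, $\omega=0$, $\eta=2$ and $\varepsilon=0$. So $\otb$ drops by $2$ for each positive twist and stays bounded under negative twisting, in agreement with \cite{ENV}.

There are dualizable patterns with $\eta>1$, for example those used in \cite{MP}. For them $0<\varepsilon<1$, by Lemma~\ref{bulb}. So neither $\otb(K_{-n})$ nor $\alpha(K_n)$ is eventually a linear function of $n$.
\end{example}

We close with two consequences for negative twisting.

\begin{proposition}\label{peaks}
Suppose $\omega\ge1$ and $\eta\ge2$. Every point of $\Theta_m$ is within a bounded distance of the invariants of a non-destabilizable representative of $K_{-m}$. In particular, the number of such representatives grows at least linearly in $m$.
\end{proposition}

\begin{proof}
Let $(t,r)\in\Theta_m$. By Theorem~\ref{shape}, some representative has invariants within a bounded distance of $(t,r)$. It is an iterated stabilization of a non-destabilizable one, with invariants $(t',r')$ say. Then
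\[
t+|r-r'|-O(1)\le t'\le\varepsilon(m-|r'|)+O(1)\le t+\varepsilon|r-r'|+O(1).
\]
Since $\varepsilon<1$, both $r-r'$ and $t-t'$ are bounded.
\end{proof}

\begin{proposition}
Suppose $0<\varepsilon<1$. Then $K_{-m}$ has non-destabilizable representatives with $\tb=\otb(K_{-m})-\varepsilon m+O(1)$. For every representative with maximal $\tb$, the number $\tb+|\rot|$ falls short of its maximum by $(1-\varepsilon)m+O(1)$.
\end{proposition}

\begin{proof}
For the first claim, apply Proposition~\ref{peaks} to the point $(0,m)$. For the second, a representative with maximal $\tb$ has $\tw=\varepsilon m+O(1)$, so its rotation number is bounded by Theorem~\ref{shape}. The maximum of $\tw+|\rot|$ is $m+O(1)$.
\end{proof}

\end{document}
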